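\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1:}}{\hfill$\Box$\vspace{2ex}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\git}{/\!\!/}
\newcommand{\kb}{\bar k}
\newcommand{\gl}[2]{{}^{#2}#1}

\title{Lifting arbitrary invariants to rational orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
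\tableofcontents

\section{Introduction}

Let $G$ be a reductive group over a field $k$, let $V$ be a linear representation of $G$, and let $\pi:V\to V\git G$ be the quotient map. Over an algebraic closure $\kb$, each fiber $V_f$ of $\pi$ is nonempty and contains exactly one closed orbit $O_f$. Over $k$ itself, a rational invariant $f$ need not come from any vector. Deciding when it does is the \emph{lifting problem} of arithmetic invariant theory.

Bhargava, Gross and Wang \cite[Theorem 3]{BGW} treat this problem under two hypotheses: the points of $V_f$ over a separable closure $k^s$ form one orbit of $G(k^s)$, and their stabilizers are abelian. They attach to $f$ a class $d_f$ in a group $H^2(k,G_f)$, and prove that $d_f$ vanishes exactly when $f$ lifts for some pure inner form of $G$. The purpose of this paper is to find out how far such a criterion extends when nothing is assumed about $f$.

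Part of the answer is known. Commutativity can be dropped by using the nonabelian $H^2$ of Springer \cite{Sp} and Giraud \cite{Gi}. When $k$ is perfect, transitivity can be dropped too, because Kempf's theorem \cite{Ke} moves a rational point of $V_f$ into $O_f$. Bejleri, Inchiostro and Satriano \cite{BIS} have recently found a substitute for Kempf's theorem over imperfect fields, for stacks with a good moduli space. This applies when $G$ is linearly reductive, which for a smooth group in characteristic $p$ forces $G^0$ to be a torus. They single out this step as one of the obstacles to treating general reductive groups. For such groups, Kempf's theorem is known to fail over imperfect fields (see \cite{BHMR}), and these include all local and global function fields.

We show that the problem has a threshold, measured by the Dynkin height $\hgt(V)$ of the representation. Suppose for simplicity that $G$ is connected. \emph{If $\hgt(V)<p$, then over every field of characteristic $p$ and for every rational invariant $f$, the orbit $O_f$ is defined over $k$, and its class in nonabelian $H^2$ is the only obstruction to lifting $f$ for some pure inner form} (Theorem~\ref{main}). The fiber may contain infinitely many orbits, and the stabilizers need be neither abelian nor smooth. Over every imperfect field, the statement fails for a representation of height exactly $p$.

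One might hope to save the criterion in all heights by assuming that $O_f$ is defined over $k$. We give an example where it is so defined, the stabilizer is $\mathbb G_m\times\GL_2$, the class of $O_f$ is not neutral, and $f$ lifts nevertheless (Proposition~\ref{weyl}).

One might then hope for some other cohomological criterion, valid for all $k$, $G$, $V$ and $f$. Our second main result rules this out. \emph{For every imperfect field $k$ and every $k$-scheme $Y$ of finite type, there is an invariant $f$ that lifts over a separable extension $K$ of $k$ if and only if $Y(K)$ is nonempty} (Theorem~\ref{univ}). The group is a product of copies of $\GL_1$ and $\GL_2$, so it has no nontrivial pure inner forms, and the ring of invariants is a polynomial ring. When $[k:k^p]\geq4$, and in particular when $p\geq5$, the height of the representation is exactly $p$. In the remaining cases we obtain height $p^2$, and we do not know whether $p$ would do. If one gives up control of the height and of the ring of invariants, one can take $G=\SL_N$ acting with trivial generic stabilizer. It follows that the lifting problem is undecidable over every global function field.

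Section~\ref{lifting} contains the lifting theorem. Its proof rests on the slice theorem of Balaji, Deligne and Parameswaran \cite{BDP} and on the method of Ramanan and Ramanathan \cite{RR}. Section~\ref{examples} examines three kinds of representations:
\begin{enumerate}
\item products of general linear groups acting on tensors and on Frobenius twists of covectors;
\item the special case of $\GL_2$ acting on two vectors and one twisted covector;
\item $\GL_1(A)\times\GL_2$ acting on four copies of a central simple algebra $A$.
\end{enumerate}
In Section~\ref{universal} we combine the first of these with von Staudt's classical constructions of sum and product to prove the universality theorem.

\section{The lifting theorem}\label{lifting}

Throughout, $G$ is a smooth affine $k$-group whose identity component $G^0$ is reductive, and $\Gamma=\Gal(k^s/k)$. Stabilizers are taken in the sense of schemes. We fix $f\in(V\git G)(k)$, and give $O_f\subset V_{\kb}$ its reduced structure.

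\subsection{The obstruction attached to one orbit}

The material of this subsection is due to Springer \cite{Sp} and Giraud \cite{Gi}. A continuous cocycle $c:\Gamma\to G(k^s)$ defines a pure inner form $G^c$ and a representation $V^c$ with the same quotient as $V$. If $X\subset V$ is a $G$-stable closed $k$-subscheme, the rational points of its twist are
$$X^c(k)=\{v\in X(k^s):c_\sigma\gl{v}{\sigma}=v\text{ for all }\sigma\in\Gamma\}.$$
We define $\Omega^c(k)$ in the same way for a $\Gamma$-stable orbit $\Omega$ of $G(k^s)$ on $V(k^s)$. For $v\in\Omega$, let $E_v$ be the stabilizer of $v$ in $G(k^s)\rtimes\Gamma$, where $G(k^s)$ is discrete. It is an extension
\begin{equation}\label{ext}
1\to G_v(k^s)\to E_v\to\Gamma\to1.
\end{equation}

\begin{proposition}\label{springer}
The set $\Omega^c(k)$ is nonempty if and only if $c$ is cohomologous to a cocycle $c'$ such that $\sigma\mapsto(c'_\sigma,\sigma)$ splits \eqref{ext}. In particular, it is nonempty for some $c$ if and only if \eqref{ext} has a continuous splitting.
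\end{proposition}

\begin{proof}
Continuous splittings are the same as cocycles $c'$ with $c'_\sigma\gl{v}{\sigma}=v$. A point $hv$ lies in $\Omega^c(k)$ exactly when $c'_\sigma=h^{-1}c_\sigma\gl{h}{\sigma}$ has this property.
\end{proof}

When $\Omega=V_f(k^s)$ and $G_v$ is abelian, the class of \eqref{ext} is $d_f$, and one recovers \cite[Theorem 3]{BGW}.

If the stabilizer is not smooth, $G(k^s)$ may fail to be transitive on $O_f(k^s)$, and one must use the fppf topology. Suppose that $O_f$ is defined over $k$. Then the quotient stack $[O_f/G]$ is a gerbe over $k$, whose objects are the $G$-torsors with an equivariant map to $O_f$. It is called \emph{neutral} if it has an object over $k$. Since $G$ is smooth, this happens exactly when some $O_f^c(k)$ is nonempty. If the stabilizers are commutative, they descend to a $k$-group scheme $G_f$, and the gerbe is neutral exactly when its class in $H^2_{\rm fppf}(k,G_f)$ vanishes \cite[IV.3.4]{Gi}.

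\subsection{Arbitrary invariants}

Choose a maximal torus of $G_{\kb}$ and a system of positive roots. The \emph{height} of $V$ is
$$\hgt(V)=\max_\chi\sum_{\alpha>0}\langle\chi,\alpha^\vee\rangle,$$
where $\chi$ runs over the weights of $V$. For instance, the standard representation of $\GL_n$ has height $n-1$. Heights add under tensor product, and the height of a direct sum is the largest height of a summand. We say that $V$ has \emph{low height} if $k$ has characteristic $p>\hgt(V)$ and $p$ does not divide the order of $G/G^0$.

\begin{theorem}\label{main}
Assume that $k$ is perfect or that $V$ has low height. Let $f$ be any point of $(V\git G)(k)$.
\begin{enumerate}
\item The closed orbit $O_f$ is defined over $k$.
\item For every cocycle $c$, the set $V_f^c(k)$ is nonempty if and only if $O_f^c(k)$ is nonempty.
\item The invariant $f$ lifts for some pure inner form of $G$ if and only if the gerbe $[O_f/G]$ is neutral.
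\item Let $v\in O_f(k^s)$, and suppose that $k$ is perfect or that $G_v$ is smooth. Then $f$ lifts for some pure inner form if and only if \eqref{ext} has a continuous splitting, and the classes in $H^1(k,G)$ for which it lifts are those given by such splittings.
\end{enumerate}
\end{theorem}

The perfect case is a combination of the results of Kempf and Springer, and we claim novelty only in low height.

An example shows what the criterion looks like. In characteristic zero, let $G=\Spin(W)$ act on $n$ copies of a quadratic space $W$ of dimension $n+1$. An invariant $f$ is a quadratic form in $n$ variables. Let $U_0$ be its nondegenerate quotient, of dimension $r$. The closed orbit consists of the tuples in $V_f$ whose span is nondegenerate, and the stabilizer is a form of $\Spin_{n+1-r}$. Hence $f$ lifts for some pure inner form exactly when some $U_0\perp U_1$ has the same dimension, discriminant and Hasse--Witt invariant as $W$. For $r=n$ this is the vanishing of a Brauer class, as in \cite[\S4.1]{BGW}. For $r=n-2$ it says instead that a certain Brauer class has index at most $2$.

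We will deduce the theorem from the following statement.

\begin{proposition}\label{sep}
Assume that $k$ is separably closed, and that $k$ is perfect or $V$ has low height. Then $O_f$ has a $k$-point. Moreover, for every $v\in V_f(k)$ there is a cocharacter $\lambda$ of $G$ over $k$ such that $\lim_{s\to0}\lambda(s)v$ exists and lies in $O_f$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition~\ref{sep}, $O_f$ is the orbit of a $k^s$-point under a smooth group, so it is defined over $k^s$. It is $\Gamma$-stable because it is unique. This proves (1).

For (2), replace $(G,V)$ by $(G^c,V^c)$, and let $v\in V_f(k)$. We use Hesselink's descent theorem, in the form \cite[Theorem 4.7]{BMRT}: if the limit of a $k$-point along a cocharacter over $k^s$ lies in a $G$-stable closed subvariety defined over $k$, then so does its limit along some cocharacter over $k$. By (1) and Proposition~\ref{sep}, this applies to $v$ and $O_f$, and the limit is a point of $O_f(k)$. The converse is clear.

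Part (3) follows from (2). Under the hypothesis of (4), $G(k^s)$ is transitive on $O_f(k^s)$, so (4) follows from (2) and Proposition~\ref{springer}.
\end{proof}

\subsection{Representations of low height}

This subsection proves Proposition~\ref{sep}, so $k=k^s$. If $k$ is perfect, the proposition is the Hilbert--Mumford theorem \cite[Theorem 1.4]{Ke}. We therefore assume that $V$ has low height.

We first reduce to connected groups. Put $\Delta=G/G^0$ and $A=k[V]^{G^0}$. Let $\mathfrak m$ be a maximal ideal of $A$ above $f$, and let $\mathfrak a$ be the intersection of its $\Delta$-conjugates. As $\Delta$ has order prime to $p$, the ring $(A/\mathfrak a)^\Delta$ is the image of $A^\Delta$, namely $k$. This ring is also the fixed field in $A/\mathfrak m$ of the stabilizer of $\mathfrak m$. Thus $A/\mathfrak m$ is Galois over $k$, hence equal to $k$, and $f$ lifts to a $k$-point of $V\git G^0$. A vector with closed $G^0$-orbit has closed $G$-orbit, so it is enough to treat $G^0$.

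Next, replace $G$ by the subgroup generated by its maximal central torus and those simple factors that act nontrivially. This changes neither the invariants nor the geometric orbits. A nontrivial representation of a simple group with Coxeter number $h$ has height at least $h-1$ \cite[\S5.2]{Se}. So now $p\geq h$ for every simple factor of $G$.

The following lemma is standard in the theory of saturation \cite{Se,BDP}.

\begin{lemma}\label{exp}
For every nilpotent $\xi\in\Lie(G_{\kb})$ there is a homomorphism $e_\xi:\mathbb G_a\to G_{\kb}$ with derivative $\xi$ that fixes every vector of $V_{\kb}$ killed by $\xi$.
\end{lemma}

\begin{proof}
The element $\xi$ lies in $\Lie U$ for the unipotent radical $U$ of some Borel subgroup $B$. Since $p\geq h$, there is a $B$-equivariant isomorphism $\exp:\Lie U\to U$ whose differential is the identity, where $\Lie U$ carries the Campbell--Hausdorff group law \cite[2.2]{BDP}. Put $e_\xi(s)=\exp(s\xi)$.

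The cocharacter $\sum_{\alpha>0}\alpha^\vee$ has weights at least $2$ on $\Lie U$ and at most $2\hgt(V)$ on $\End V$. So the equivariant polynomial map $\Lie U\to U\to\End V$ has degree at most $\hgt(V)<p$. Hence $e_\xi(s)$ acts as $\sum_{d<p}s^dA_d$, where $A_0=1$ and $A_1$ is the action of $\xi$. The homomorphism property gives $dA_d=A_1A_{d-1}$, so $A_d=A_1^d/d!$.
\end{proof}

Let $w$ be a vector with closed orbit, over an algebraically closed field. Put $H=G_w$ and $R=H^0_{\rm red}$. We need three facts.
\begin{enumerate}
\item[(a)] The group $R$ is reductive \cite{Ri}.
\item[(b)] The subgroup scheme $R$ is normal in $H$. Indeed, \cite[Theorem 2.7]{BDP} says that $R$ is normal in $H^0$, and hence in $H$, provided that $R$ is reductive and every nilpotent $\xi\in\Lie H$ lies in $\Lie R$. The latter holds because $e_\xi$ factors through $R$, by Lemma~\ref{exp}.
\item[(c)] The $H$-module $V$ is semisimple, and it has a submodule $S$ with the following property. The map $G\times^HS\to V$ given by $[g,s]\mapsto g(w+s)$ induces a map $S\git H\to V\git G$ that is \'etale on a neighborhood $Q'$ of the origin, and it identifies the part of $G\times^HS$ above $Q'$ with $Q'\times_{V\git G}V$. This is the slice theorem in low height \cite[Theorem 5.1 and its proof]{BDP}. It does not require $H$ to be smooth.
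\end{enumerate}

The next lemma follows the method of \cite{RR}; see \cite[Theorem 8.8]{BP} for an earlier rationality result of this kind in low height.

\begin{lemma}\label{null}
Let $R\subset G$ be a connected reductive $k$-subgroup such that $R_{\kb}$ is the reduced identity component of the stabilizer of a vector. Let $u\in V(k)$, and suppose that $0$ lies in the closure of $R(\kb)u$. Then $\lim_{s\to0}\mu(s)u=0$ for some cocharacter $\mu$ of $R$ over $k$.
\end{lemma}

\begin{proof}
Assume $u\neq0$, and fix an invariant norm on the cocharacters of $R$. We recall two results over $\kb$. First, the optimal destabilizing cocharacters of $u$ all define the same parabolic subgroup $P(u)$ of $R$. They form one conjugacy class under $P(u)$, and $P(u)$ contains the stabilizer of $u$ in $R(\kb)$ \cite[Theorem 3.4, Corollary 3.5]{Ke}. Second, a cocharacter that is optimal for a vector is also optimal for the nonzero component of least weight of that vector \cite[Proposition 1.9]{RR}.

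Since $R$ is split, some cocharacter $\lambda$ over $k$ is conjugate to an optimal one. Let $P$ be its parabolic subgroup. The elements $g$ for which $g\lambda g^{-1}$ is optimal for $u$ form a coset of $P$, so they define a closed point of $R/P$. Let $\ell$ be its residue field, a finite purely inseparable extension of $k$. As $\ell$ is separably closed and $R\to R/P$ is smooth, we may choose $g\in R(\ell)$ in this coset. It suffices to prove that $\ell=k$.

Otherwise there is a nonzero $k$-derivation $D$ of $\ell$. The homomorphism $x\mapsto x+\epsilon Dx$ from $\ell$ to $\ell[\epsilon]/(\epsilon^2)$ carries $g$ to $g(1+\epsilon\xi)$ for some $\xi\in\Lie R_\ell$. Since $\Spec\ell\to R/P$ is a closed immersion and $D\neq0$, we have $\xi\notin\Lie P_\ell$. So the nonzero component $\xi_j$ of least $\lambda$-weight has $j<0$. In particular $\xi_j$ is nilpotent.

Put $y=g^{-1}u$, and let $y_m$ be its nonzero component of least $\lambda$-weight. As $u=gy$ is defined over $k$, we have
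$$\xi y+Dy=0.$$
The weight spaces of $\lambda$ are defined over $k$, so $Dy$ involves only weights $\geq m$. Taking components of weight $j+m$ gives $\xi_jy_m=0$. By Lemma~\ref{exp}, $e_{\xi_j}$ factors through $R_{\kb}$ and fixes $y_m$. But $\lambda$ is optimal for $y$, hence for $y_m$, so $e_{\xi_j}$ factors through $P(y_m)=P_{\kb}$. Thus $\xi_j\in\Lie P_{\kb}$, which contradicts $j<0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sep}]
We cannot take a slice over $k$ at a point of $O_f$, since we do not yet know that $O_f$ has a $k$-point. We will instead take one at a suitable specialization of $f$ over the subfield $F=\overline{\mathbb F}_p$ of $k$.

The group $G$ is split, so it comes from $F$. The module $V_{\kb}$ is semisimple \cite[\S5.2]{Se}, so it is isomorphic to $V_0\otimes_F\kb$ for some representation $V_0$ over $F$. Since $\Hom_G$ commutes with field extension and $k$ is infinite, $V\cong V_0\otimes_Fk$. Thus $f$ is a morphism from $\Spec k$ to $Q=V_0\git G_F$. Let $Z\subset Q$ be the closure of its image.

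Among the vectors $w\in V_0(F)$ that have closed orbit and lie above $Z$, choose one whose stabilizer $H$ is minimal under inclusion. This is possible because $F[G]$ is noetherian. Take $R$, $S$ and $Q'$ as in (a)--(c), over $F$. Write $S=S^H\oplus S'$ as $H$-modules, so that
$$S\git H=S^H\times(S'\git H).$$
The image of $Q'$ is open in $Q$ and meets the irreducible set $Z$, so it contains the image of $f$. As $Q'\to Q$ is \'etale and $k$ is separably closed, $f$ lifts to a point $f'\in Q'(k)$.

We claim that $f'=(s_0,0)$ for some $s_0\in S^H(k)$. Let $z$ be a closed point in the closure of the image of $f'$ in $Q'$. It maps to $Z$, and by (c) the fiber of $G\times^HS$ above $z$ is equivariantly isomorphic to the corresponding fiber of $V_0$. The closed orbit in this fiber contains a point $[1,s]$, whose stabilizer is $H_s\subset H$. By minimality $H_s=H$, so $z\in S^H\times\{0\}$. These points $z$ are dense in the closure, and the claim follows.

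By (c), $V_f$ is the fiber of $G\times^HS$ above $f'$. This fiber contains $G\times^H\{s_0\}$ as a closed orbit. Hence $w+s_0\in O_f(k)$, which is the first assertion.

Now let $v\in V_f(k)$. It corresponds to a $k$-point of $G\times^HS$, which we write over $\kb$ as $[g,s_0+s']$ with $s'\in S'(\kb)$. Its projection $gH$ is a $k$-point of $G/H$. Therefore
$$v_0=g(w+s_0)\in O_f(k)\qquad\text{and}\qquad u=v-v_0=gs'\in V(k).$$
The stabilizer of $v_0$ over $\kb$ is $gHg^{-1}$. The two pullbacks of $g$ to $\kb\otimes_k\kb$ differ by a point of $H$, and $R$ is normal in $H$. By faithfully flat descent, $gRg^{-1}$ therefore comes from a $k$-subgroup $R_0$ of $G$.

Since the fiber has only one closed orbit, $0$ lies in the closure of $H(\kb)s'$. As $R(\kb)$ has finite index in $H(\kb)$, it also lies in the closure of $R(\kb)s'$, and so in that of $R_0(\kb)u$. Lemma~\ref{null} gives a cocharacter $\mu$ of $R_0$ over $k$ along which $u$ tends to $0$. It fixes $v_0$, so $\mu(s)v$ tends to $v_0$.
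\end{proof}

\section{Examples outside the range of low height}\label{examples}

For the rest of the paper, $k$ is an imperfect field of characteristic $p$. All the groups below satisfy $H^1(K,G)=1$ for every extension $K$ of $k$. Pure inner forms therefore play no role, and we say that $f$ \emph{lifts over $K$} if $V_f(K)$ is nonempty.

\subsection{$\prod\GL(E_i)$ acting on tensors and twisted covectors}\label{tensors}

Let $q>1$ be a power of $p$. A \emph{subspace problem} consists of finite sets $I$ and $J$, an integer $n_i\in\{1,2\}$ for each $i\in I$, and a subset $I_j\subset I$ and an element $b_j\in k^{1/q}$ for each $j\in J$. We require every $I_j$ to contain an index $i$ with $n_i=2$. A \emph{solution over $K$} is a family of $K$-subspaces $Z_i\subset K^{1/q}$ such that
$$\dim_KZ_i\leq n_i\quad(i\in I),\qquad b_j\in\prod_{i\in I_j}Z_i\quad(j\in J).$$
Here a product of subspaces means the span of the products of their elements.

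Let $E_i=k^{n_i}$, and let $E_i^{(q)}$ be its Frobenius twist, on which a matrix acts through the $q$-th powers of its entries. We attach to the problem the representation
$$G=\prod_{i\in I}\GL(E_i),\qquad V=\bigoplus_{i\in I}\bigl(E_i^{(q)}\bigr)^*\ \oplus\ \bigoplus_{j\in J}\ \bigotimes_{i\in I_j}E_i.$$
Write a point of $V(K)$ as $((\zeta_i),(P_j))$. Taking $q$-th roots of the coordinates of $\zeta_i$ gives a $K$-linear map $z_i:E_i\otimes K\to K^{1/q}$, and every such map arises from a unique $\zeta_i$. Let $P_j(z)\in K^{1/q}$ be the result of applying the $z_i$ to the factors of $P_j$ and multiplying. Then
$$F_j=P_j(z)^q$$
is the natural pairing of $P_j^{(q)}$ with $\bigotimes_{i\in I_j}\zeta_i$. It is therefore an invariant polynomial on $V$.

\begin{proposition}\label{dictionary}
The $F_j$ freely generate $k[V]^G$. The rational invariant $f=(b_j^q)_{j\in J}$ lifts over an extension $K$ of $k$ if and only if the subspace problem has a solution over $K$.
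\end{proposition}

\begin{proof}
The first statement may be checked over $\kb$. Write $e_1$, and $e_2$ when $n_i=2$, for the basis vectors of each $E_i$. At the point given by $z_i=e_1^*$ and $P_j=x_j\,e_1\otimes\cdots\otimes e_1$ we have $F_j=x_j^q$. So the $F_j$ are algebraically independent.

Let $\phi$ be an invariant, and let $h(x)$ be its value at this point, a polynomial in the $x_j$. Any point with all $z_i\neq0$ is conjugate to one with all $z_i=e_1^*$. Passing to the limit along the cocharacter that fixes each $e_1$ and scales each $e_2$, we find that
$$\phi=h\bigl((P_j(z))_{j\in J}\bigr)$$
whenever all $z_i\neq0$.

Fix $j$, and fix $i\in I_j$ with $n_i=2$. Take $z_i=e_1^*+x_je_2^*$, and take the other covectors equal to $e_1^*$. Let $P_j$ be the pure tensor with $e_2$ in position $i$ and $e_1$ elsewhere, and let $P_l=x_l\,e_1\otimes\cdots\otimes e_1$ for $l\neq j$. The value of $\phi$ at this point is $h(x)$. But its coordinates in $V$ involve $x_j$ only through $x_j^q$. As $j$ was arbitrary, $h$ is a polynomial in the $x_j^q$, and $\phi$ is a polynomial in the $F_j$.

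Thus $V_f(K)$ is defined by the equations $P_j(z)=b_j$. The possible images $Z_i$ of the maps $z_i$ are all the subspaces of dimension at most $n_i$. For given $z_i$, the possible values of $P_j(z)$ are the elements of $\prod_{i\in I_j}Z_i$.
\end{proof}

If $J$ is nonempty and every $I_j$ has at most two elements, then $\hgt(V)=q$. Indeed, a twisted covector of $\GL_2$ has height $q$, and the tensors have height at most $2$.

\subsection{$\GL_2$ acting on two vectors and a twisted covector}

Choose $t\in k\setminus k^p$, take $q=p$, and ask for a plane containing $1$ and $t^{1/p}$. Then $G=\GL_2$, the representation $V=(E^{(p)})^*\oplus E\oplus E$ has height $p$, and the invariant $f=(1,t)$ lifts over $k$.

Over $\kb$, the fiber contains the point with $z=e_1^*$, $P_1=e_1$ and $P_2=t^{1/p}e_1$. The closure of its orbit contains $O_f$, so $P_2=t^{1/p}P_1$ on $O_f$. Also $P_1\neq0$ there, because $F_1=1$. Hence $O_f$ has no point over $k^s$, and it is not defined over $k$.

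So the inequality $\hgt(V)<p$ in Theorem~\ref{main} cannot be weakened to $\hgt(V)\leq p$ over any imperfect field.

\subsection{$\GL_1(A)\times\GL_2$ acting on four copies of $A$}

For $s,t\in k$, let $(s,t)$ denote the central simple algebra of degree $p$ with generators $x,y$ and relations
$$yx-xy=1,\qquad x^p=s,\qquad y^p=t.$$
It need not be split. For example, in $(t^{-1},t)$ over $\mathbb F_p(t)$ or $\mathbb F_p((t))$, the element $u=xy$ satisfies $u^p-u=1$ and $yuy^{-1}=u+1$. So this is the cyclic division algebra attached to $t$ and the constant field extension of degree $p$.

\begin{proposition}\label{weyl}
Suppose that some algebra $(s,t)$ over $k$ is not split. Then there are a connected reductive group $G$, a representation $V$, and an invariant $f$ that lifts over $k$, such that $O_f$ is defined over $k$, its geometric stabilizer is $\mathbb G_m\times\GL_2$, and $[O_f/G]$ is not neutral.
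\end{proposition}

\begin{proof}
Let $A=(-st,1)\otimes(s,t)$, with generators $x_1,y_1$ and $x_2,y_2$. The first factor has prime degree and contains the nonzero nilpotent $y_1-1$, so it is split. Hence $A$ is not split. Let $E$ be a plane with basis $X_1,X_2$, and put
$$G=\GL_1(A)\times\GL(E),\qquad V=\Hom(E\oplus E^*,A)=A^4,$$
where $\GL_1(A)$ acts by conjugation. Let $f$ be the invariant of the rational vector $v=(x_1,x_2,y_1,y_2)$.

Let $O\subset V$ be the closed subscheme of quadruples that have the same commutators as $v$ and whose $p$-th powers vanish. These relations present the matrix algebra $\End(B)$, where $B=\Sym(E)/(X_1^p,X_2^p)$ and the generators act as $X_i$ and $\partial/\partial X_i$. Thus $O$ is the scheme of algebra isomorphisms $\End(B)\to A$. By the Skolem--Noether theorem, it is one orbit of $\GL_1(A)$, with stabilizer $\mathbb G_m$.

The group $\GL(E)$ acts on $B$, and the map $E\oplus E^*\to\End(B)$ is equivariant. So $O$ is $G$-stable, and the stabilizer of a geometric point is the product of $\mathbb G_m$ with a copy of $\GL(E)$ that projects isomorphically to the second factor of $G$. As $A$ is not split, $O(k)$ is empty. As $H^1(k,G)=1$, the gerbe $[O/G]$ is not neutral.

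It remains to see that $O=O_f$. Let $\alpha_i,\beta_i\in\kb$ be the $p$-th roots of the scalars $x_i^p,y_i^p$. Then $v_0=v-(\alpha_1,\alpha_2,\beta_1,\beta_2)$ lies in $O(\kb)$. The copy of $\GL(E)$ that fixes $v_0$ acts on the scalar quadruples as it does on $E^*\oplus E$. The covector $\alpha$ kills the vector $\beta$, because
$$(\alpha_1\beta_1+\alpha_2\beta_2)^p=-st+st=0.$$
So some cocharacter of this copy of $\GL(E)$ takes $(\alpha,\beta)$ to $0$ in the limit. It takes $v$ to $v_0$.
\end{proof}

\section{Universality over imperfect fields}\label{universal}

Put $q=p$ if $[k:k^p]\geq4$, and $q=p^2$ otherwise. The second case occurs only for $p=2$ or $3$.

\begin{theorem}\label{univ}
Let $k$ be an imperfect field and let $Y$ be a $k$-scheme of finite type. There are a split connected reductive group $G$, a representation $V$, and an invariant $f\in(V\git G)(k)$ such that, for every separable extension $K$ of $k$, algebraic or not,
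$$f\text{ lifts over }K\quad\Longleftrightarrow\quad Y(K)\neq\emptyset.$$
They can be chosen to satisfy either one of the following conditions.
\begin{enumerate}
\item The group $G$ is a product of copies of $\GL_1$ and $\GL_2$, the ring $k[V]^G$ is a polynomial ring, and $\hgt(V)=q$.
\item The group $G$ is $\SL_N$ for some $N$, and $\pi$ is a trivial $G$-torsor above a dense open subset of $V\git G$.
\end{enumerate}
\end{theorem}

Two choices of $Y$ show why no criterion like Theorem~\ref{main} can hold in general. First let $Y$ be the spectrum of a nontrivial finite separable extension of $k$. Then $f$ lifts over $k^s$, but not over any regular extension of $k$. A homogeneous space of a smooth connected group has a point over its own function field, which is regular. So no such space can take the place of $O_f$ compatibly with separable extension.

Next suppose that $k$ has separable extensions $k_2$ and $k_3$ of degrees $2$ and $3$, and let $Y=\Spec(k_2\times k_3)$. Then $f$ lifts over $k_2$ and over $k_3$, but not over $k$. By restriction and corestriction, a cohomology class with commutative coefficients that vanishes over $k_2$ and $k_3$ vanishes over $k$. So no such class detects the lifting of $f$.

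\subsection{Encoding equations by subspaces}

The incidence conditions for sums and products below are von Staudt's. They also underlie Mn\"ev's universality theorem. A subspace problem cannot require directly that two points be distinct, so we use a product of two planes to exclude degenerate configurations.

\medskip
\begin{proof}[Proof of Theorem \ref{univ} with condition (1)]
Choose $a,b\in k^{1/q}$ such that
\begin{equation}\label{ab}
b\notin k\qquad\text{and}\qquad1\notin ka+kab+kab^2.
\end{equation}
If $q\geq4$, take $a=b=t^{1/q}$ with $t\notin k^p$; this element has degree $q$. Otherwise $q=p$ and $[k^{1/p}:k]\geq p^2$, and we take any $b\notin k$ and $a\notin k(b)$ in $k^{1/p}$. A separable extension $K$ is linearly disjoint from $k^{1/q}$, so \eqref{ab} remains true over $K$. In particular $1$, $\omega_1=a$ and $\omega_2=ab-a$ are linearly independent over $K$. We write $\langle\ \rangle$ for spans over $K$, and put
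$$u(x,y)=1+x\omega_1+y\omega_2\qquad(x,y\in K).$$
Note that $u(x,x)=1+xab$.

Replacing $Y$ by the disjoint union of the members of a finite affine open cover, we may assume that $Y$ is affine. After adding variables, we may assume that all its equations have the form $x+y=z$ or $xy=z$, where each of $x,y,z$ is a variable or a constant in $k$.

Our subspace problem will involve \emph{unknowns} $U\in(K^{1/q})^\times$, defined up to $K^\times$. An unknown is represented by the line $L=KU^{-1}$, that is, by an index with $n_i=1$. If $Z$ is a subspace of dimension at most $2$, the condition $U\in Z$ is written as $1\in LZ$; this also forces $L\neq0$. For a constant $U\in k^{1/q}$, the condition $U\in Z$ is already of the permitted form. We can therefore require any three unknowns or constants to be linearly dependent, by placing them in a new subspace of dimension at most $2$. We also introduce a subspace $C$ of dimension at most $2$ with $1\in C$ and $b\in C$, so that $C=\langle1,b\rangle$.

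\emph{Variables.} For each variable $x$, introduce an unknown $U_x$ and a subspace $Z_x$ of dimension at most $2$. Require that $1,ab,U_x$ be dependent, and that
$$a\in Z_x,\qquad U_x\in Z_x,\qquad1\in Z_xC.$$
The dependence says that $U_x\in\langle1,ab\rangle$. Then $Z_x=\langle a,U_x\rangle$, and
$$Z_xC=\langle a,ab,U_x,bU_x\rangle.$$
If $U_x$ is a multiple of $ab$, this space does not contain $1$, by \eqref{ab}. Otherwise $U_x$ is a multiple of $1+xab$ for a unique element of $K$, which we again call $x$, and the space does contain $1$. So these conditions say exactly that $KU_x=Ku(x,x)$ for some $x\in K$. For a constant $x\in k$, we simply put $U_x=u(x,x)$.

\emph{Pairs.} For each pair $(x,y)$ of variables or constants needed below, introduce an unknown $U_{x,y}$. Require the two triples
$$U_{x,y},\ U_x,\ \omega_2\qquad\text{and}\qquad U_{x,y},\ U_y,\ \omega_1$$
to be dependent. The planes $\langle U_x,\omega_2\rangle$ and $\langle U_y,\omega_1\rangle$ meet in the line $Ku(x,y)$. So this says exactly that $KU_{x,y}=Ku(x,y)$.

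\emph{Equations.} For an equation $x+y=z$, require $U_{x,y}$, $U_{z,0}$, $\omega_1-\omega_2$ to be dependent. For an equation $xy=z$, require $1$, $U_{1,x}$, $U_{y,z}$ to be dependent. In the basis $1,\omega_1,\omega_2$, the corresponding determinants are
$$\begin{vmatrix}1&x&y\\1&z&0\\0&1&-1\end{vmatrix}=x+y-z,
\qquad
\begin{vmatrix}1&0&0\\1&1&x\\1&y&z\end{vmatrix}=z-xy.$$

The resulting subspace problem does not depend on $K$, and it has a solution over $K$ if and only if $Y(K)$ is nonempty. Each of its conditions involves at most two subspaces, one of which has $n_i=2$. Proposition~\ref{dictionary} and the remark following it complete the proof.
\end{proof}

\subsection{$\SL_N$ acting with trivial generic stabilizer}

\begin{proof}[Proof of Theorem \ref{univ} with condition (2)]
Let $(G,V,f)$ be the triple just constructed, with the notation of \S\ref{tensors}. Add a line $E_0$, and put $W=E_0\oplus\bigoplus_{i\in I}E_i$ and $N=\dim W$. Embed $G$ in $G'=\SL(W)$ by letting it act on $E_0$ through the inverse of the product of the determinants. Put
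$$V'=\End(W)\ \oplus\ \bigl(W^{(q)}\bigr)^*\ \oplus\ \bigoplus_{j\in J}W^{\otimes I_j}\ \oplus\ W^N.$$
The determinant of the last summand is an invariant. Where it is nonzero, a unique element of $G'$ carries the last component to a matrix ${\rm diag}(d,1,\ldots,1)$. So the quotient map is a trivial $G'$-torsor there.

The field $k$ is infinite, so we may choose $\tau\in\End(W)$ acting on the $E_i$, including $E_0$, by distinct scalars $c_i\in k$. Define
$$\iota:V\to V',\qquad\bigl((\zeta_i),(P_j)\bigr)\mapsto\Bigl(\tau,\ \sum_i\zeta_i,\ (P_j),\ 0\Bigr),$$
where each $\zeta_i$ is extended by zero. This map is $G$-equivariant, so it induces a map $V\git G\to V'\git G'$. Let $f'$ be the image of $f$. If $f$ lifts over $K$, then so does $f'$.

For the converse, choose $\varepsilon_i\in k[X]$ congruent to $1$ modulo $(X-c_i)^2$ and to $0$ modulo $(X-c_l)^2$ for $l\neq i$. Given a point $(T,\zeta,(P_j),*)$ of $V'(K)$, let $z:W\otimes K\to K^{1/q}$ correspond to $\zeta$, and put $z_i=z\circ\varepsilon_i(T)$. Define $P_j(z)$ from these maps $z_i$ as before. Then $F'_j=P_j(z)^q$ is a $G'$-invariant polynomial on $V'$, and $F'_j\circ\iota=F_j$.

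Suppose now that the point lies in $V'_{f'}(K)$. Then $F'_j=b_j^q$, and $T$ has the same characteristic polynomial as $\tau$. So $\varepsilon_i(T)$ has rank $n_i$, and the image $Z_i$ of $z_i$ has dimension at most $n_i$. Moreover $b_j=P_j(z)\in\prod_{i\in I_j}Z_i$. By Proposition~\ref{dictionary}, $f$ lifts over $K$.
\end{proof}

\subsection{Global function fields}

\begin{corollary}
Let $k$ be a global function field. No algorithm decides, given $G$, $V$ and $f\in(V\git G)(k)$, whether $f$ lifts to a rational orbit of some pure inner form of $G$. This remains true if the input is restricted by either condition of Theorem~\ref{univ}.
\end{corollary}

\begin{proof}
Both constructions produce $(G,V,f)$ explicitly from equations for $Y$, and $G$ has no nontrivial pure inner forms. An algorithm would therefore decide whether a system of polynomial equations over $k$ has a solution in $k$. There is no such algorithm, by the work of Pheidas, Videla, Shlapentokh and Eisentr\"ager; see \cite{Sh} for odd $p$ and \cite{Ei} for $p=2$.
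\end{proof}

Thus, for connected groups over a global function field of characteristic $p\geq5$, every lifting problem of height at most $p-1$ is governed by one gerbe, while the lifting problems of height $p$ include all Diophantine problems over $k$.

\end{document}
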